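\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\Och}{\Omega^{\mathrm{ch}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
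\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lb}[2]{[{#1}\,{}_{\lambda}\,{#2}]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{$\Spin(7)$ manifolds and $G_2$ manifolds with torsion\\ are superconformal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the chiral de Rham complex of a manifold with holonomy $\Spin(7)$ carries two commuting copies of the Shatashvili--Vafa $\Spin(7)$ algebra, and that every $G_2$-structure with closed skew torsion gives a realization of the deformed Shatashvili--Vafa algebra. Both statements had been conjectured. They follow from one necessary and sufficient condition, valid on any transitive Courant algebroid, which also covers the heterotic $G_2$ and $\Spin(7)$ systems. For manifolds of exceptional holonomy we prove moreover that the algebras obtained are simple. No computer calculation is used.
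\end{abstract}

\tableofcontents

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every smooth manifold $Y$ a sheaf of supersymmetric vertex algebras, the chiral de Rham complex (CDR). Their construction extends to Courant algebroids \cite{Hel09}. In particular the CDR can be twisted by a closed $3$-form, or coupled to a gauge field which solves the heterotic Bianchi identity.

Special holonomy of $Y$ is reflected in subalgebras of the global sections of the CDR. Calabi--Yau and hyperk\"ahler metrics give two commuting $N=2$ and $N=4$ algebras \cite{BHS,Hel09}, and Calabi--Yau threefolds give two commuting Odake algebras \cite{EHKZ}. The algebras which correspond to the exceptional groups $G_2$ and $\Spin(7)$ were found by Shatashvili and Vafa \cite{SV}. Rodr\'iguez D\'iaz \cite{RD} proved that holonomy $G_2$ gives two commuting copies of the $G_2$ algebra, as conjectured in \cite{EHKZ}. His proof is a long computer-assisted calculation in coordinates.

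Two problems remained. The first is the analogous statement for holonomy $\Spin(7)$, proposed in the introduction of \cite{RD}; see also the survey \cite{Hel17}. The second concerns torsion. Fiset and Gaberdiel \cite{FG} deformed the $G_2$ algebra to a family $\SV_a$, and de la Ossa, Galdeano and Marchetto \cite{OGM} related $a$ to the scalar torsion class in the semiclassical limit. De Arriba de La Hera, Galdeano and Garcia-Fernandez \cite[Conjecture 1.1]{DGG} then conjectured that every integrable $G_2$-structure with closed torsion gives $\SV_a$ in the CDR. They proved this for five families of invariant structures on $S^3\times T^4$ and $S^3\times S^3\times S^1$, and predicted a version with gauge fields. The corresponding $N=2$ theorem, for the Hull--Strominger system, is due to \'Alvarez-C\'onsul, De Arriba de La Hera and Garcia-Fernandez \cite{AAG}.

In this paper we solve both problems, and we show that the geometric hypothesis is also necessary.

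\begin{thm}
Let $(Y,g)$ be a connected Riemannian manifold, $H$ a closed $3$-form, and $\nabla^{\pm}$ the metric connections with torsion $\pm H$. Consider the CDR twisted by $H$.
\begin{enumerate}
\item A $\Spin(7)$-structure on $(Y,g)$ defines a global section $X$. This section and its superpartner generate a realization of the Shatashvili--Vafa $\Spin(7)$ algebra, of central charge $12$, if and only if the structure is $\nabla^+$-parallel.
\item A $G_2$-structure $\varphi$ on $(Y,g)$ defines a global section $\Phi$. This section and its superpartner generate a realization of some $\SV_a$ if and only if $\nabla^+\varphi=0$. In that case $a=-\frac{1}{6\sqrt2}H_{ijk}\varphi^{ijk}$, and the central charge is $\frac{21}{2}+3a^2$.
\item A $\nabla^-$-parallel structure gives a second realization, which commutes with the first. In particular, if $H=0$ and $g$ has holonomy in $\Spin(7)$, there are two commuting copies of the $\Spin(7)$ algebra.
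\item The subalgebras so obtained are simple in the $\Spin(7)$ case, and in the $G_2$ case when $a$ is zero or transcendental.
\end{enumerate}
\end{thm}

Parts 1--3 are special cases of Theorem~\ref{main}, which holds on every transitive Courant algebroid and so includes gauge fields (Corollary~\ref{geometric}). Part 4 is Theorem~\ref{simple}.

By a \emph{realization} we mean a set of sections which satisfies the $\lambda$-brackets and relations of the algebra. This is the sense in which ``copies'' and ``embeddings'' are constructed in \cite{EHKZ,RD,DGG}, and in which we prove the conjectures. Part 4 goes further: for holonomy $G_2$ or $\Spin(7)$ the subalgebra does not depend on $Y$, and is isomorphic to the free field algebra of \cite{SV}. We do not decide simplicity for nonzero algebraic $a$ or in the presence of gauge fields, and we do not claim that the listed relations generate all relations.

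We also determine when the two $N=1$ structures exist with no assumption on the holonomy, a question discussed in \cite[\S4]{Hel17}. We define global sections $G_\pm$ for every generalized metric and divergence, and they commute exactly when the generalized Ricci tensors vanish (Theorem~\ref{N1}). For $H=0$, the Ricci tensor is already visible in the coordinate calculation of \cite[\S6.4]{RD}.

The proof uses orthonormal frames in place of coordinates. A frame is a system of free fermions, so it splits off as a tensor factor \cite{GS}, and the supercurrent takes the form found by Kac and Todorov \cite{KT}. Changing the sign of the fermions of one chirality turns out to be a global automorphism of the CDR, and it splits the supercurrent as $G_++G_-$. Next we use the observation of Shatashvili and Vafa, developed further in \cite{BNS}, that their algebras contain the Ising or tricritical Ising model, for which the supercurrent has weight $\frac1{16}$ or $\frac1{10}$. We show that $G_+$ has this weight, up to a multiple of $\Phi$, for exactly one choice of divergence. This determines all the brackets. The non-linear ones, and the relation found by Figueroa-O'Farrill \cite{Fig}, come from null vectors of the minimal model.

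Section~\ref{sec:va} introduces the algebras and the facts about free fermions that we need. Sections~\ref{sec:cdr} and~\ref{sec:geo} concern the CDR and the geometry. The theorems are proved in Section~\ref{sec:main}, apart from three short calculations which are collected in Section~\ref{sec:comp}.

\section{Vertex superalgebras}\label{sec:va}

Our conventions are those of \cite{Kac}. We write $uv=u_{(-1)}v$, we read longer products from right to left, and we sum over repeated indices. Besides the non-commutative Wick formula we use skew-symmetry, quasi-commutativity and the commutator formula:
\begin{gather}
\lb vu=-(-1)^{|u||v|}[u\,{}_{-\lambda-\partial}\,v],\qquad
uv-(-1)^{|u||v|}vu=\int_{-\partial}^0\lb uv\,d\lambda,\label{skew}\\
[u_{(l)},v_{(m)}]=\sum_{j\ge0}\binom lj(u_{(j)}v)_{(l+m-j)}.\label{comm}
\end{gather}
All vertex algebras are graded by weights in $\frac12\mathbb Z_{\ge0}$, the vectors of integer weight being the even ones. A vector killed by $\partial$ is central. A vertex algebra is \emph{supersymmetric} if it has an odd derivation $D$ of all the products, of weight $\frac12$, with $D^2=\partial$.

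A vector $G$ of weight $\frac32$ in a supersymmetric vertex algebra generates an \emph{$N=1$ algebra} of central charge $c$ if, with $L=\frac12DG$,
\begin{equation}\label{NS}
\lb GG=2L+\tfrac c3\lambda^2,\qquad \lb LG=(\partial+\tfrac32\lambda)G.
\end{equation}
Applying $D$ to the second bracket shows that $L$ is a Virasoro vector.

\begin{lemma}\label{NSlemma}
Suppose that $G_{(0)}=D$ and that $\partial$ is injective on odd vectors. Then the first equation in \eqref{NS}, with $c\in\C$, implies the second. Moreover $[G_{(l)},G_{(m)}]=2L_{(l+m)}$ for $l,m\ge0$.
\end{lemma}

\begin{proof}
The last claim is \eqref{comm}. It gives $L_{(0)}=\partial$, and $L_{(m)}G=G_{(m)}L$ for $m\ge1$. Skew-symmetry gives $L_{(2)}G=-G_{(2)}L$, so both vanish. It also gives $L_{(0)}G=-G_{(0)}L+\partial(G_{(1)}L)$, that is, $\partial(L_{(1)}G-\frac32G)=0$.
\end{proof}

\subsection{The Shatashvili--Vafa \texorpdfstring{$\Spin(7)$}{Spin(7)} algebra}\label{sub:spin7}

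A realization of this algebra consists of a vector $G$ satisfying \eqref{NS} with $c=12$, and a vector $X$ of weight $2$, such that with $M=DX$
\begin{gather}
\lb XX=(8\partial+16\lambda)X+\tfrac83\lambda^3,\label{S1}\\
\lb GX=M+\tfrac12\lambda G,\label{S2}\\
\lb LX=(\partial+2\lambda)X+\tfrac13\lambda^3,\label{S3}\\
\lb XM=(\tfrac{11}2\partial+8\lambda)M-(\tfrac54\partial^2+\tfrac{15}4\lambda\partial+\tfrac{15}4\lambda^2)G-6\,GX.\label{S4}
\end{gather}
The remaining brackets of $G,L,X,M$ (see \cite[\S2.2]{RD}) result from applying $D$ to these.

\subsection{The deformed Shatashvili--Vafa \texorpdfstring{$G_2$}{G2} algebra}\label{sub:g2}

Let $a\in\C$. A realization of $\SV_a$ consists of a vector $G$ satisfying \eqref{NS} with $c=\frac{21}2+3a^2$, and vectors $\Phi,X$ of weights $\frac32,2$, such that with $K=D\Phi$ and $M=DX$
\begin{gather}
\begin{gathered}
\lb\Phi\Phi=6X-\tfrac72\lambda^2,\qquad \lb X\Phi=-(5\partial+\tfrac{15}2\lambda)\Phi,\\
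\lb XX=-(5\partial+10\lambda)X+\tfrac{35}{24}\lambda^3,
\end{gathered}\label{G1}\\
\lb G\Phi=K+\tfrac a2\lambda^2,\qquad \lb GX=M+\lambda(a\Phi-\tfrac12G),\label{G2}\\
\lb L\Phi=(\partial+\tfrac32\lambda)\Phi,\qquad \lb LX=(\partial+2\lambda)X-\tfrac7{24}\lambda^3,\label{G3}\\
\lb\Phi K=a(3\partial+6\lambda)\Phi-(\tfrac32\partial+3\lambda)G-3M,\label{G4}\\
\lb XK=a(3\partial+6\lambda)X-\tfrac54a\lambda^3-3\lambda K-3\,\Phi G,\label{G5}\\
\begin{aligned}
\lb XM={}&(\tfrac12\partial-5\lambda)M+(\tfrac14\partial^2-\tfrac94\lambda\partial-\tfrac94\lambda^2)G+4\,XG\\
&-a(\tfrac{27}{14}\partial^2+3\lambda\partial+3\lambda^2)\Phi+\tfrac47a\,X\Phi,
\end{aligned}\label{G6}
\end{gather}
and such that
\begin{gather}
4\,GX-2\,\Phi K-4\partial M-\partial^2G+a\bigl(\tfrac97\partial^2\Phi-\tfrac87\Phi X\bigr)=0,\label{rel}\\
10\,\Phi\,\partial\Phi=4\,XX+27\partial^2X.\label{rel0}
\end{gather}
The normalization is that of \cite{DGG}, and $a=0$ gives the algebra of \cite{SV,RD}. Again the remaining brackets result from applying $D$. We include \eqref{rel0} because the expressions for $\lb MM$ in the literature differ by multiples of \eqref{rel0} and of $D$ applied to \eqref{rel}.

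In both algebras $G$ can be recovered from $X_{(2)}M$ (and $\Phi$). Thus a realization is generated by $X,DX$ in the first case, and by $\Phi,D\Phi$ in the second.

\subsection{Free fermions}\label{sub:fermions}

Let $\cF$ be the vertex algebra generated by odd vectors $e_1,\dots,e_n$ of weight $\frac12$ with $\lb{e_i}{e_j}=\delta_{ij}$. It is unitary, with conformal vector $L^{\cF}=\frac12(\partial e_i)e_i$. To an $m$-form $\alpha$ on $\C^n$ we attach the vector $\hat\alpha=\frac1{m!}\alpha_{i_1\dots i_m}e_{i_1}\cdots e_{i_m}$. This identifies $\mathfrak{so}_n$ with $\cF_1$. Put
\[
\varphi_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.
\]
For $n=7$ let $\sK=G_2$ be the stabilizer of $\varphi_0$, and put $\Psi_0=*_7\varphi_0$. For $n=8$ let $\sK=\Spin(7)$ be the stabilizer of $\Psi_0=dx_8\wedge\varphi_0+*_7\varphi_0$. Let $\fk\subset\cF_1$ be the complexified Lie algebra of $\sK$. Recall that $\mathfrak g_2$ consists of the $2$-forms whose contraction with $\varphi_0$ vanishes.

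The currents in $\fk$ generate an affine algebra of level one, with Sugawara vector $L^{\fk}$. The vector $T=L^{\cF}-L^{\fk}$ is a Virasoro vector which commutes with $\fk$. We use the following description of these cosets, from \cite{SV}.
\begin{itemize}
\item For $n=8$, $T$ has central charge $\frac12$, so $X:=8T=L^{\cF}-\hat\Psi_0$ satisfies \eqref{S1}. We put $h=\frac1{16}$ and $h'=\frac12$.
\item For $n=7$, $T$ has central charge $\frac7{10}$. The vectors $X:=-5T$ and $\Phi:=\hat\varphi_0$ commute with $\fk$ and satisfy \eqref{G1}. We put $h=\frac1{10}$ and $h'=\frac35$.
\end{itemize}
To treat both cases at once, \emph{we set $\Phi=0$ and $a=0$ when $n=8$}. We write $T_m=T_{(m+1)}$, $X_m=X_{(m+1)}$ and $\Phi_r=\Phi_{(r+1/2)}$. On $\cF$ one has $T_m^*=T_{-m}$ and $\Phi_r^*=-\Phi_{-r}$.

\begin{lemma}\label{fock}
The following hold in $\cF$.
\begin{enumerate}
\item[(a)] $T_0$ is diagonalizable, and its eigenvalues are nonnegative and different from $1$. A vector killed by $T_0$ commutes with $X$ and $\Phi$.
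\item[(b)] $T_0$ acts by $h$ on $\cF_{1/2}$ and on $\fk_{(-1)}\cF_{1/2}$. It acts by $h'$ on $\fk^\perp\subset\cF_1$.
\item[(c)] $\cF_{3/2}=\fk_{(-1)}\cF_{1/2}\oplus\partial\cF_{1/2}\oplus\C\Phi$, and the first two summands are orthogonal to $\Phi$.
\item[(d)] If $T_0P=hP$, then $T_mP=\Phi_rP=0$ for $m,r>0$. For $n=8$ one has $X_{-1}^2P=6X_{-2}P$. For $n=7$ one has
\[
X_{-1}^2P=-4X_{-2}P,\quad X_{-1}\Phi_{-1/2}P=-3\Phi_{-3/2}P,\quad \Phi_{-3/2}\Phi_{-1/2}P=2X_{-2}P.
\]
\item[(e)] For $n=7$, the relation \eqref{rel0} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $T$, the space $\cF$ is a sum of unitary highest weight modules. By \cite{FQS} their highest weights lie in $\{0,\frac1{16},\frac12\}$ for $n=8$, and in $\{0,\frac3{80},\frac1{10},\frac7{16},\frac35,\frac32\}$ for $n=7$. If $T_0v=0$, then the positive modes kill $v$, and $T_{-1}v$ and $\Phi_{-1/2}v$ have norm zero. This proves the second claim and excludes the eigenvalue $1$.

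(b) The spaces $\cF_{1/2}$ and $\fk^\perp$ are killed by the positive modes of $\fk$. At level one, the representations $\mathbf 8$ and $\mathbf 7$ of $\Spin(7)$ have Sugawara weights $\frac7{16}$ and $\frac12$, and the representation $\mathbf 7$ of $G_2$ has weight $\frac25$. Finally, $T_0$ commutes with $\fk_{(-1)}$.

(c) We have $\cF_{3/2}/\partial\cF_{1/2}=\Lambda^3\C^n$, which decomposes under $\sK$ as $\mathbf8\oplus\mathbf{48}$ or $\mathbf1\oplus\mathbf7\oplus\mathbf{27}$. The summand $\mathbf n$ has the orthogonal basis $\iota_i\Psi_0$. The image of $\fk_{(-1)}\cF_{1/2}$ is the submodule $\fk\wedge\C^n$, which for $n=7$ is orthogonal to $\varphi_0$. It contains $(dx_{45}-dx_{23})\wedge dx_2=dx_{245}$. The only monomial of $\Psi_0$ involving $2,4,5$ is $dx_{2345}$. So the projection of $dx_{245}$ to $\mathbf n$ is a nonzero multiple of $\iota_3\Psi_0$, and it is different from $dx_{245}$. Hence $\fk\wedge\C^n$ contains both nontrivial summands, and the three spaces span $\cF_{3/2}$. The sum is direct because $T_1$ kills the first space while $T_1\partial e_i=2he_i$.

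The first claim of (d) follows from (a), since $h<\frac12$. The other identities in (d) and (e) are null vectors, and are checked in \S\ref{comp:null}.
\end{proof}

In any vertex algebra containing $T$ one has $T_1\partial=\partial T_1+2T_0$. So if $T_0v=\delta v$ and $T_mv=0$ for $m>0$, skew-symmetry gives
\begin{equation}\label{primary}
\lb vT=-T_{-1}v+\delta(\partial+\lambda)v,\qquad T_1(v_{(0)}T)=2\delta(\delta-1)v.
\end{equation}

\section{The Chiral de Rham Complex}\label{sec:cdr}

Let $Y$ be a connected manifold. A \emph{Courant algebroid} on $Y$ is a real vector bundle $E$ with a nondegenerate symmetric pairing, an anchor $\pi\colon E\to TY$, and a bracket on sections, such that
\begin{gather*}
[u,[v,w]]=[[u,v],w]+[v,[u,w]],\qquad [u,fv]=f[u,v]+(\pi(u)f)v,\\
\pi(u)\la v,w\ra=\la[u,v],w\ra+\la v,[u,w]\ra,\qquad [u,v]+[v,u]=\pi^*d\la u,v\ra.
\end{gather*}
It follows that $\pi\pi^*=0$. We always assume that $E$ is \emph{transitive}, that is, $\pi$ is onto. Functions and sections are complex valued unless stated otherwise.

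The CDR of $E$ is a sheaf $\Och_E$ of supersymmetric vertex algebras \cite{Hel09}; see also \cite[\S3]{Hel17} and \cite[\S5.1]{DGG}. Its parts of weight $0$ and $\frac12$ are the functions and the sections of $E$. It is locally generated by these and their images under $D$. The products $ff'$ and $fu$ are the usual ones, and
\begin{equation}\label{cdr}
\begin{gathered}
Df=\pi^*df,\qquad \lb f{f'}=\lb uf=0,\qquad \lb uv=\la u,v\ra,\\
\lb{Du}f=\pi(u)f,\qquad \lb{Du}v=[u,v],\qquad \lb{Du}{Dv}=D[u,v]+\lambda\la u,v\ra.
\end{gathered}
\end{equation}
For $E=TY\oplus T^*Y$ with the standard bracket this is the sheaf of \cite{MSV}. When $Y$ is a point it is the superaffine vertex algebra of a quadratic Lie algebra.

Identities between sections can be checked in a stalk $\cV$ of $\Och_E$. Choose a local frame $e_A$ of $E\otimes\C$ with $\la e_A,e_B\ra=\delta_{AB}$. The functions $c_{ABC}=\la[e_A,e_B],e_C\ra$ are totally skew. Put
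\[
J_A=De_A+\tfrac12c_{ABC}\,e_Be_C.
\]
The $e_A$ generate a free fermion algebra $\cF_E$. Free fermions always split off as a tensor factor \cite{GS}, \cite[\S3.6]{Kac}. Hence $\cV=\cB\otimes\cF_E$, where $\cB$ is the commutant of the $e_A$.

\begin{lemma}\label{even}
The algebra $\cB$ is generated by the functions and the $J_A$. In particular, an odd vector which commutes with all the $e_A$ is zero, and $\partial$ is injective on odd vectors.
\end{lemma}

\begin{proof}
We have $\lb{De_A}{e_B}=c_{ABC}e_C$, and the quadratic term of $J_A$ contributes the opposite. So $J_A\in\cB$. Let $\cB'\subset\cB$ be generated by the functions and the $J_A$. The subalgebra $\cB'\otimes\cF_E$ contains $fe_A$ and $D(fe_A)=(Df)e_A+fDe_A$, so it equals $\cV$. Thus $\cB=\cB'$, and this algebra is purely even.
\end{proof}

A \emph{divergence} is a linear map $\dv$ from sections of $E$ to functions such that $\dv(fu)=f\dv u+\pi(u)f$. A positive density $\mu$ gives the divergence $\mu^{-1}\mathcal L_{\pi(u)}\mu$. Any two divergences differ by $\la\epsilon,\cdot\,\ra$ for a section $\epsilon$. We write $d_A=\dv e_A$.

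\begin{proposition}\label{total}
For each divergence there is a unique global section $G_E$ of weight $\frac32$ such that $\lb{G_E}u=Du+\lambda\dv u$ for all local sections $u$ of $E$. It satisfies $(G_E)_{(0)}=D$, and in any orthonormal frame
\begin{equation}\label{GE}
G_E=J_Ae_A-\tfrac16c_{ABC}\,e_Ae_Be_C-\partial(d_Ae_A).
\end{equation}
\end{proposition}

\begin{proof}
Define $G_E$ locally by \eqref{GE}. In $\cB\otimes\cF_E$ we find
\[
\lb{e_A}{G_E}=De_A-(\lambda+\partial)d_A,\qquad \lb{G_E}f=(\pi(e_A)f)e_A=Df.
\]
Skew-symmetry gives the required bracket for $u=e_A$, and then the Wick formula gives it for $u=fe_A$. By Lemma~\ref{even} this property determines $G_E$, so the local expressions glue. The odd derivation $(G_E)_{(0)}-D$ kills the functions and the $e_A$. It therefore sends $J_A$ to an odd vector of $\cB$, which is zero.
\end{proof}

\section{Generalized metrics and exceptional holonomy}\label{sec:geo}

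By a \emph{generalized metric} we mean an orthogonal decomposition $E=V_+\oplus V_-$ into real subbundles. Subscripts $\pm$ denote the projections, and $n$ is the rank of $V_+$. From now on frames are adapted to the decomposition: the indices $i,j,k$ refer to $V_+$, and $p,q,r$ refer to $V_-$.

Fix a divergence. Following \v Severa and Valach \cite[\S\S3--4]{SeVa}, the generalized Ricci tensor and scalar curvature are
\begin{align}
\Ric^+(e_i,e_q)&=\dv[e_q,e_i]_+-\pi(e_q)d_i-c_{pij}c_{pjq},\label{Ric}\\
\cS^+&=d_id_i+2\pi(e_i)d_i-\tfrac16c_{ijk}c_{ijk}-\tfrac12c_{pij}c_{pij}.\label{Scal}
\end{align}
Exchanging $V_+$ and $V_-$ defines $\Ric^-$ and $\cS^-$. If the divergence comes from a density, then $\Ric^-(v,u)=\Ric^+(u,v)$.

Suppose now that $V_+$ is definite, of rank $7$ or $8$. A \emph{$\sK$-structure} on $V_+$ is a reduction of its orthonormal frame bundle to $\sK$. We call its local sections $\sK$-frames. If $V_+$ is negative definite we multiply them by $\sqrt{-1}$, so that $\la e_i,e_j\ra=\delta_{ij}$ in both cases. Definiteness implies
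\begin{equation}\label{onto}
\pi(V_-)=TY.
\end{equation}
Indeed, if a real covector $\xi$ annihilates $\pi(V_-)$, then $\pi^*\xi$ is an isotropic vector of $V_+$. So $\pi^*\xi=0$, and $\xi=0$ by transitivity.

\begin{definition}
A $\sK$-structure on $V_+$ is \emph{parallel} if the operators $u\mapsto[v,u]_+$, for $v$ a section of $V_-$, annihilate its defining form. Equivalently, in a $\sK$-frame the matrix $(c_{pij})_{i,j}$ lies in $\fk$ for every $p$.
\end{definition}

\begin{example}\label{exact}
Let $H$ be a closed $3$-form. The \emph{exact} Courant algebroid defined by $H$ is $E=TY\oplus T^*Y$ with
\begin{equation}\label{dorfman}
\la x+\xi,y+\eta\ra=\xi(y)+\eta(x),\quad [x+\xi,y+\eta]=[x,y]+\mathcal L_x\eta-\iota_yd\xi+H(x,y,\cdot).
\end{equation}
Its CDR is the CDR twisted by $H$. A Riemannian metric gives $V_\pm=\{x\pm gx\}$. Let $\nabla^\pm=\nabla^g\pm\frac12g^{-1}H$. The Koszul formula gives
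\begin{equation}\label{bismut}
\la[x\mp gx,y\pm gy],z\pm gz\ra=\pm2g(\nabla^\pm_xy,z).
\end{equation}
So a parallel $\sK$-structure on $V_\pm$ is the same as a $\nabla^\pm$-parallel $\sK$-structure on $(Y,g)$.

For the density $e^{-f}\mathrm{vol}_g$, it is shown in \cite[\S\S3--4]{SeVa} that $\Ric^+$ corresponds under $\pi$ to $\Ric^{\nabla^+}+\nabla^+df$, and that
\begin{equation}\label{dilaton}
\cS^\pm=\mp\tfrac12\mathsf s,\qquad \mathsf s=\mathrm{Scal}_g-\tfrac1{12}H_{ijk}H^{ijk}+2\Delta f-|df|^2,
\end{equation}
where $\Delta=\operatorname{tr}\nabla^gd$.
\end{example}

\begin{example}\label{string}
Let $\mathsf P$ be a principal bundle whose Lie algebra has a nondegenerate invariant form $\kappa$. Take a connection with curvature $\mathsf F$, and a $3$-form $H$ with $dH=\kappa(\mathsf F\wedge\mathsf F)$. These data define a \emph{string algebroid} $E=TY\oplus\ad\mathsf P\oplus T^*Y$; see \cite{GF}. The pairing is the orthogonal sum of $2\kappa$ and the pairing in \eqref{dorfman}. The bracket of two sections of $TY\oplus T^*Y$ is the one in \eqref{dorfman} minus $\mathsf F(x,y)$.

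Put $V_+=\{x+gx\}$, so that $V_-=\{x-gx\}\oplus\ad\mathsf P$. Then \eqref{bismut} still holds with the upper signs. For a section $s$ of $\ad\mathsf P$, invariance of the pairing gives $\la[s,y+gy],z+gz\ra=-2\kappa(s,\mathsf F(y,z))$. So a $\sK$-structure on $V_+$ is parallel exactly when it is $\nabla^+$-parallel and $\mathsf F$ is an instanton, that is, a section of $\fk\otimes\ad\mathsf P$.
\end{example}

For a $G_2$-structure on $V_+$ we define, in a $\sK$-frame,
\begin{equation}\label{defa}
a=\tfrac16c_{ijk}(\varphi_0)_{ijk}.
\end{equation}

\begin{lemma}\label{valuea}
For a parallel $G_2$-structure $\varphi$ on $V_+$ in Example \ref{exact} or \ref{string}, $a=-\frac1{6\sqrt2}H_{ijk}\varphi^{ijk}$.
\end{lemma}

\begin{proof}
Write $e_i=(v_i+gv_i)/\sqrt2$, $f_{ijk}=g([v_i,v_j],v_k)$ and $\Gamma_{ijk}=g(\nabla^+_{v_i}v_j,v_k)$. Then
\[
2\sqrt2\,c_{ijk}=f_{ijk}+f_{jki}+f_{kij}+H_{ijk},\qquad f_{ijk}=\Gamma_{ijk}-\Gamma_{jik}-H_{ijk}.
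\]
The connection matrices lie in $\mathfrak g_2$, so the terms in $\Gamma$ vanish on contraction with $\varphi$.
\end{proof}

\section{The Chiral de Rham Complex of a generalized metric}\label{sec:main}

\subsection{Ricci-flat generalized metrics are superconformal}

Fix a generalized metric and an adapted frame. Let $\cF\subset\cV$ be generated by the $e_i$, and let $\cC$ be its commutant, so that $\cV=\cC\otimes\cF$. The algebra $\cC$ is generated by $\cB$ and the $e_p$. Let $\sigma$ be the automorphism of $\cV$ which fixes $\cC$ and sends $e_i$ to $-e_i$. We call its eigenvectors $\sigma$-even and $\sigma$-odd.

\begin{lemma}\label{sigma}
The involution $\sigma$ does not depend on the frame, so it is an automorphism of $\Och_E$. A $\sigma$-odd vector which commutes with all the $e_i$ is zero. In particular $\partial$ is injective on $\sigma$-odd vectors.
\end{lemma}

\begin{proof}
The last two claims hold because $\sigma$ fixes $\cC$. Let $e'_A$ be another adapted frame. The involution $\sigma$ fixes functions and acts by $\mp1$ on $V_\pm$. So $\sigma e'_i=-e'_i$ and $\sigma e'_p=e'_p$, and $\sigma$ preserves the commutant of the $e'_A$. Hence the $\sigma$-odd part of $J'_A$ commutes with the $e'_j$. Being $\sigma$-odd of weight one, it has the form $f_{pi}e_pe_i$. Applying $(e'_j)_{(0)}$ gives $f_{pi}\la e'_j,e_i\ra=0$, so $f_{pi}=0$. Thus $\sigma$ fixes the $J'_A$, and the two involutions agree on generators.
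\end{proof}

Given a divergence, we obtain global sections $G_\pm=\frac12(G_E\mp\sigma G_E)$. By \eqref{GE},
\begin{align}
G_+&=\bigl(J_i-\tfrac12c_{ipq}e_pe_q\bigr)e_i-\tfrac16c_{ijk}e_ie_je_k-\partial(d_ie_i),\label{Gplus}\\
G_-&=\bigl(J_pe_p-\tfrac16c_{pqr}e_pe_qe_r-\partial(d_pe_p)\bigr)-\tfrac12c_{pij}e_pe_ie_j.\label{Gminus}
\end{align}
Exchanging $V_+$ and $V_-$ exchanges $G_+$ and $G_-$, and $G_\pm$ depends only on the restriction of $\dv$ to $V_\pm$. Put $D_\pm=(G_\pm)_{(0)}=\frac12(D\mp\sigma D\sigma)$. Since $D^2=\partial$ commutes with $\sigma$,
\begin{equation}\label{anti}
D_+D_-+D_-D_+=0.
\end{equation}
So $\cA=\ker D_-$ is a sheaf of supersymmetric subalgebras, on which $D=D_+$. On functions $D_-f=(\pi^*df)_-$. Hence, if \eqref{onto} holds, \emph{the functions in $\cA$ are locally constant}.

\begin{proposition}\label{curvature}
Put $\rho^+=\Ric^+(e_i,e_p)\,e_pe_i$ and $\rho^-=\Ric^-(e_p,e_i)\,e_ie_p$. Then
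\[
D_-G_+=\partial\rho^+,\qquad D_+G_-=\partial\rho^-,\qquad (G_+)_{(2)}G_+=n-2\cS^+.
\]
\end{proposition}

The proof is given in \S\ref{comp:ric} and \S\ref{comp:scal}.

\begin{theorem}\label{N1}
The sections $G_+$ and $G_-$ commute if and only if $\Ric^+=0$ and $\Ric^-=0$. If $\pi(V_-)=TY$, then $G_+$ generates an $N=1$ algebra if and only if $\Ric^+=0$. Its central charge is then $\frac32n-3\cS^+$.
\end{theorem}

\begin{proof}
The function $(G_+)_{(2)}G_-$ is $\sigma$-odd, hence zero. Skew-symmetry therefore gives $\partial((G_+)_{(1)}G_-)=D_+G_--D_-G_+$. By Proposition~\ref{curvature} and Lemma~\ref{sigma},
\[
\lb{G_+}{G_-}=\partial\rho^-+\lambda(\rho^--\rho^+),
\]
and this vanishes exactly when $\rho^+=\rho^-=0$.

Skew-symmetry also gives $\lb{G_+}{G_+}=D_+G_++\lambda\partial s+\lambda^2s$, where $s=\frac n2-\cS^+$. If \eqref{NS} holds, then $D_+G_+=DG_+$, so $\rho^+=0$. Conversely, if $\rho^+=0$, then $G_+$ lies in $\cA$. So does $s$, which is therefore constant. Now apply Lemma~\ref{NSlemma} in $\cA$.
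\end{proof}

\begin{corollary}
In Example~\ref{exact}, with the density $e^{-f}\mathrm{vol}_g$, the sections $G_\pm$ generate two commuting $N=1$ algebras if and only if $\Ric^{\nabla^+}+\nabla^+df=0$. The central charges are $\frac32(\dim Y\pm\mathsf s)$, with $\mathsf s$ as in \eqref{dilaton}. In particular every Ricci-flat metric gives two commuting $N=1$ algebras of central charge $\frac32\dim Y$.
\end{corollary}

\subsection{Proof of the conjectures}

Let $V_+$ be definite of rank $7$ or $8$, with a $\sK$-structure. A $\sK$-frame embeds the algebra $\cF$ of \S\ref{sub:fermions} in $\cV$. Since $\cV=\cC\otimes\cF$, parts (a), (d) and (e) of Lemma~\ref{fock} hold in $\cV$ as well.

The next lemma rests on the familiar relation between commutants and invariants of arc groups; compare \cite{LSS}.

\begin{lemma}\label{glue}
If $v\in\cF$ commutes with $\fk$, its image in $\cV$ does not depend on the $\sK$-frame. In particular $T$, $X$ and $\Phi$ define global sections of $\Och_E$.
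\end{lemma}

\begin{proof}
As a vector space, $\cF$ is the quotient of the Clifford algebra of $\C^n((z))$ by the left ideal generated by $\C^n[[z]]$. So the group $\sK_\C(\C[[z]])$ acts on $\cF$. On vectors of bounded weight it acts algebraically through $\sK_\C(\C[z]/z^N)$ for some $N$. This is a connected algebraic group, and its Lie algebra acts by the nonnegative modes of the currents in $\fk$. Hence it fixes $v$. It follows that $\sK_\C(\cJ[[z]])$ fixes $1\otimes v\in\cJ\otimes\cF$ for every commutative $\C$-algebra $\cJ$.

Let $\cJ\subset\cC$ be the commutative algebra generated by the functions and their images under powers of $\partial$. Let $e'_i=A_{ji}e_j$ be another $\sK$-frame. Since $e^{z\partial}$ is a ring homomorphism, $A(z)=e^{z\partial}A$ lies in $\sK_\C(\cJ[[z]])$. On $\cJ\otimes\cF$ the field of $e'_i$ is $A_{ji}(z)e_j(z)$. So the image of $v$ defined by the new frame is $A(z)(1\otimes v)=1\otimes v$.
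\end{proof}

\begin{theorem}\label{main}
Let $E=V_+\oplus V_-$ be a generalized metric on a transitive Courant algebroid, with $V_+$ definite of rank $8$ (respectively $7$). Fix a $\Spin(7)$-structure (respectively a $G_2$-structure) on $V_+$. The following are equivalent.
\begin{enumerate}
\item[(i)] The structure is parallel.
\item[(ii)] There is a global section $G$ such that $G,X$ realize the $\Spin(7)$ algebra (respectively, $G,\Phi,X$ realize $\SV_a$ for some $a\in\C$).
\end{enumerate}
In this case $G=G_+$ for a divergence whose restriction to $V_+$ is uniquely determined, and $a$ is given by \eqref{defa}. If $V_-$ is also definite and has a parallel $\Spin(7)$- or $G_2$-structure, then the two realizations commute.
\end{theorem}

The proof occupies \S\S\ref{step1}--\ref{step6}. The equations \eqref{S1}, \eqref{G1} and \eqref{rel0} already hold in $\cF$.

\subsubsection{The geometric condition}\label{step1}

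The first term of \eqref{Gminus} lies in $\cC$, and the second lies in $\cC\otimes\cF_1$. Let $S$ be the component of the second term in $\cC\otimes\fk^\perp$. Condition (i) says that $S=0$. The vector $G_--S$ commutes with $T$ and $\Phi$. Hence
\begin{equation}\label{chiral}
\text{if (i) holds, then $G_-$ commutes with $X$ and $\Phi$, and so $X,\Phi\in\cA$.}
\end{equation}
In general $T_0S=h'S$, and $T_mS=0$ for $m>0$ because $h'<1$. By \eqref{primary},
\[
T_1D_-T=2h'(h'-1)S.
\]

Assume (ii). By \eqref{S2} or \eqref{G2}, the vector $G+\frac a7\Phi$ is an eigenvector of $T_0$ with eigenvalue $h$. By \eqref{S4} or \eqref{G6}, $T_1DT$ is a linear combination of this vector and $\Phi$. So it has no component in the $h'$-eigenspace of $T_0$. Since $\sigma T=T$, the same is true of its $\sigma$-even part, which is $T_1D_-T$. Thus $S=0$, and (ii) implies (i).

\subsubsection{The supercurrent}

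From now on assume (i). For any divergence, $T_1G_+$ is $\sigma$-odd of weight $\frac12$, so it is a section of $V_+$. If we add $\la\epsilon,\cdot\,\ra$ to the divergence, with $\epsilon$ a section of $V_+$, then $G_+$ changes by $-\partial\epsilon$ and $T_1G_+$ changes by $-2h\epsilon$. So exactly one restriction of the divergence to $V_+$ gives
\[
T_1G_+=0.
\]
We make this choice and write $G=G_+$.

By \eqref{Gplus}, $G$ is the sum of a vector of $\cC\otimes\cF_{1/2}$ and of $-\frac16c_{ijk}e_ie_je_k-d_i\,\partial e_i$. Decomposing the latter by Lemma~\ref{fock}(c), we obtain $G=P-\frac a7\Phi+f_i\,\partial e_i$. Here $T_0P=hP$, the $f_i$ are functions, and for $n=7$ the function $a$ is \eqref{defa}. Now $T_1G=2hf_ie_i$, so $f_i=0$. Thus the $d_i$ are linear combinations of the $c_{ijk}$ with constant coefficients, and
\begin{equation}\label{key}
G=P-\tfrac a7\Phi,\qquad T_0P=hP.
\end{equation}

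We claim that $a$ is constant and that $G\in\cA$. Let $n=7$. By \eqref{chiral} and \eqref{key},
\begin{equation}\label{K}
D\Phi=G_{(0)}\Phi=\Phi_{-1/2}P-\tfrac67aX+\tfrac12\partial^2a.
\end{equation}
The operator $X_2$ kills the first and the last term, so $X_2D\Phi=-\frac{15}2a$. Hence $a$ is a global function in $\cA$, and so it is constant. In both cases \eqref{primary} now gives
\begin{equation}\label{recover}
T_1DT=T_1(G_{(0)}T)=2h(h-1)P-\tfrac3{14}a\Phi.
\end{equation}
The left side and $\Phi$ lie in $\cA$. So do $P$ and $G$, as claimed.

By Proposition~\ref{curvature}, $\Ric^+=0$. By \eqref{onto} and Theorem~\ref{N1}, $G$ satisfies \eqref{NS} for some constant $c$.

\subsubsection{Linear \texorpdfstring{$\lambda$}{lambda}-brackets}

The brackets \eqref{S2} and \eqref{G2} follow directly from \eqref{key}, \eqref{primary} and the fact that $\Phi_rP=0$ for $r>0$.

Next we compute the brackets with $L=\frac12DG$. Put $Z=G_{(1)}X$, which is $\frac12G$ for $n=8$ and $a\Phi-\frac12G$ for $n=7$. We have $G_{(2)}X=0$ and $G_{(1)}Z=0$. So Lemma~\ref{NSlemma} gives $L_{(2)}X=G_{(1)}Z=0$, and
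\begin{equation}\label{L3X}
L_{(3)}X=\tfrac12G_{(2)}Z=
\begin{cases}\frac c6,&n=8,\\[2pt] \frac{a^2}2-\frac c6,&n=7.\end{cases}
\end{equation}
Put $w=L-T$. By skew-symmetry, $T_1w=0$ and $T_2w$ is constant. Also $w_{(0)}T=\partial T-\partial T=0$, which by skew-symmetry reads
\[
T_{-1}w=\partial T_0w.
\]
Applying $T_1$ gives $T_0w=T_0^2w$. Since $1$ is not an eigenvalue of $T_0$, we conclude that $T_0w=0$. By Lemma~\ref{fock}(a), $w$ commutes with $X$ and $\Phi$.

Hence $\lb LX=\lb TX$ and $\lb L\Phi=\lb T\Phi$, which are \eqref{S3} and \eqref{G3}. In particular $L_{(3)}X$ equals $2$ for $n=8$ and $-\frac74$ for $n=7$. Comparing with \eqref{L3X}, we find $c=12$ and $c=\frac{21}2+3a^2$ respectively.

\subsubsection{Non-linear \texorpdfstring{$\lambda$}{lambda}-brackets}

Put $Q=X_{-1}P$. We use Lemma~\ref{fock}(d) and the mode relations listed in \S\ref{comp:null}.

Let $n=8$, so that $P=G$. Then $M=\frac12\partial G-Q$ by \eqref{primary}, and
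\[
\lb XG=Q+\tfrac12\lambda G,\qquad \lb XQ=6\,XG+\tfrac{17}2\lambda Q+4\lambda^2G.
\]
Therefore
\[
\lb XM=(8\lambda-\tfrac12\partial)M+(\tfrac14\partial^2-\tfrac{15}4\lambda\partial-\tfrac{15}4\lambda^2)G-6\,XG.
\]
By quasi-commutativity $XG=GX-\partial M+\frac14\partial^2G$, and we obtain \eqref{S4}. This proves (ii) for $\Spin(7)$.

Let $n=7$, and put $R=\Phi_{-1/2}P$. By \eqref{key}, \eqref{K} and \eqref{primary},
\begin{equation}\label{PQR}
P=G+\tfrac a7\Phi,\qquad R=K+\tfrac67aX,\qquad Q=-M-\tfrac12\partial P+\tfrac5{14}a\,\partial\Phi.
\end{equation}
We have
\begin{align*}
\lb XP&=Q-\tfrac12\lambda P,& \lb\Phi R&=3Q-3\lambda P,\\
\lb XR&=-3\,\Phi P-3\lambda R,& \lb XQ&=-4\,XP-\tfrac{11}2\lambda Q+\tfrac52\lambda^2P.
\end{align*}
Together with \eqref{G1} these give
\begin{align*}
\lb\Phi K&=3Q-3\lambda P+\tfrac67a(\tfrac52\partial+\tfrac{15}2\lambda)\Phi,\\
\lb XK&=-3\,\Phi P-3\lambda R+\tfrac67a(5\partial+10\lambda)X-\tfrac54a\lambda^3,\\
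\lb XM&=4\,XP+(5\lambda-\tfrac12\partial)Q+(\tfrac14\lambda\partial-\tfrac94\lambda^2)P-\tfrac5{14}a(\partial+\lambda)(5\partial+\tfrac{15}2\lambda)\Phi.
\end{align*}
Substituting \eqref{PQR} and using $\Phi\Phi=3\partial X$, we obtain \eqref{G4}, \eqref{G5} and \eqref{G6}.

\subsubsection{Checking the relation}

The last identity of Lemma~\ref{fock}(d) says that $\Phi R=2\,XP$. By \eqref{PQR} this is
\[
4\,XG+\tfrac47a\,X\Phi-2\,\Phi K-\tfrac{12}7a\,\Phi X=0.
\]
Quasi-commutativity gives
\[
XG=GX-\partial M-\tfrac14\partial^2G+\tfrac a2\partial^2\Phi,\qquad X\Phi=\Phi X-\tfrac54\partial^2\Phi,
\]
and the result of the substitution is \eqref{rel}. This proves (ii) for $G_2$. In any realization, $a$ and $G$ are determined by $X_{(3)}K$ and $X_{(2)}M$, so they are the ones constructed above.

\subsubsection{The two copies commute}\label{step6}

Suppose that both $V_+$ and $V_-$ have parallel structures. The restrictions of the divergence to $V_+$ and $V_-$ can be prescribed independently, so one divergence serves for both. The sections $X_+,\Phi_+$ commute with $X_-,\Phi_-$, because they are built from mutually orthogonal fermions. By \eqref{chiral}, $G_\mp$ commutes with $X_\pm$ and $\Phi_\pm$. Since $\Ric^\pm=0$, Theorem~\ref{N1} shows that $G_+$ commutes with $G_-$. The other generators of each copy are obtained from these by applying $(G_\pm)_{(0)}$. This completes the proof of Theorem~\ref{main}.\qed

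\subsection{Consequences}

Theorem~\ref{main}, Examples \ref{exact} and \ref{string}, and Lemma~\ref{valuea} give parts 1--3 of the theorem in the introduction, and the following statement.

\begin{corollary}\label{geometric}
\begin{enumerate}
\item[(a)] The CDR of an $8$-manifold with holonomy in $\Spin(7)$ contains two commuting realizations of the Shatashvili--Vafa $\Spin(7)$ algebra.
\item[(b)] Let $Y$ have a $\Spin(7)$- or $G_2$-structure which is parallel for a connection with skew torsion $H$. Let $\mathsf F$ be the curvature of an instanton, with $dH=\kappa(\mathsf F\wedge\mathsf F)$. Then the CDR of the string algebroid contains a realization of the $\Spin(7)$ algebra, respectively of $\SV_a$ with $a=-\frac1{6\sqrt2}H_{ijk}\varphi^{ijk}$.
\end{enumerate}
\end{corollary}

With trivial gauge group, the $G_2$ case of (b) is \cite[Conjecture 1.1]{DGG}. In the notation of that paper $H_{ijk}\varphi^{ijk}=7\tau_0$, and the eigenvalue of the Dirac spinor is $\frac7{12}\tau_0$. So $a$ is $-\sqrt2$ times this eigenvalue. We have not assumed that $Y$ is compact or that the Lee form is closed.

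\begin{remark}
For holonomy $G_2$ our generators are those of \cite{RD}. Write a $G_2$-frame of $TY$ in coordinates as $v_i=v_i^\mu\partial_\mu$, and put $e^\mu=v^\mu_ie_i$. Multiplying out in $\cJ\otimes\cF$ gives
\[
\tfrac16\varphi_{\mu\nu\rho}e^\mu e^\nu e^\rho+\tfrac12\varphi_{\mu\nu\rho}\Gamma^\mu_{\alpha\tau}g^{\nu\alpha}\partial\gamma^\tau e^\rho
=\Phi+\tfrac12\varphi(\nabla_\tau v_i,v_i,\partial_\rho)\,\partial\gamma^\tau e^\rho.
\]
The left side is the section $\Phi_+$ of \cite{RD}. The last term vanishes because the connection takes values in $\mathfrak g_2$. The same calculation applies to $\Phi_-$.
\end{remark}

\subsection{Simplicity}

Let $W$ be the vertex algebra generated by a realization. The brackets close on normally ordered polynomials in the generators and their derivatives, so these polynomials span $W$. In particular the weight spaces are finite dimensional and $W_0=\C$. The operator $L_{(1)}$ is the weight operator, so every ideal is graded. The same holds for the vertex algebra defined abstractly by the brackets and relations. That algebra therefore has a unique simple quotient.

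\begin{theorem}\label{simple}
In Example~\ref{exact}, let $W\subset\Gamma(Y,\Och_E)$ be generated by the realization attached to a parallel $\sK$-structure on $V_+$ or $V_-$. If $\sK=G_2$, assume that $a$ is zero or transcendental. Then $W$ is simple. Hence its isomorphism class depends only on $\sK$ and $a$. For $a=0$ it is the algebra of flat $\mathbb R^n$, constructed with free fields in \cite{SV}.
\end{theorem}

\begin{proof}
We rescale the metric and pass to a unitary limit. A proper ideal of $W$ has no weight zero part, so it restricts to a proper ideal over any open set. We may therefore assume that $Y$ is a coordinate ball with a $\sK$-frame $v_i$ of $TY$, and that $H=d\omega$. The transformation $x+\xi\mapsto x+\xi+\iota_x\omega$ identifies $E$ with the untwisted algebroid. The CDR is then the $bc$-$\beta\gamma$ system $\Omega$, with $b_\mu=\partial/\partial x^\mu$, $c^\mu=dx^\mu=D\gamma^\mu$ and $\beta_\mu=Db_\mu$. We treat $V_+$ first.

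\emph{The family.} Let $\cR\subset\Omega[t,t^{-1}]$ be the vertex subalgebra over $\C[t]$ generated by the functions and by
\begin{equation}\label{rescaled}
t\,b_\mu,\qquad t\,\beta_\mu,\qquad t^{-1}c^\mu,\qquad t^{-1}\partial\gamma^\mu.
\end{equation}
It is stable under $D$. The brackets among the vectors \eqref{rescaled} are those of an algebra $\cH$ of $2n$ free fermions and $2n$ free bosons. Moreover
\[
\lb{t\beta_\mu}f=t\,\frac{\partial f}{\partial x^\mu},\qquad
\partial f=t\,\frac{\partial f}{\partial x^\mu}\,(t^{-1}\partial\gamma^\mu).
\]
So every element of $\cR$ is uniquely a sum of ordered monomials in the negative modes of \eqref{rescaled}, applied to elements of $C^\infty(Y)[t]$. It follows that $\cR/t\cR=C^\infty(Y)\otimes\cH$, where the functions are killed by $\partial$. Evaluation at a point $y$ gives a homomorphism $\mathrm{ev}_y\colon\cR\to\cH$. An element killed by every $\mathrm{ev}_y$ lies in $t\cR$.

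For real $t>0$, the pair $(t^{-2}g,t^{-2}H)$ has the same connection $\nabla^+$ as $(g,H)$. It has the adapted frame
\[
e_i=\tfrac1{\sqrt2}\bigl(tv_i+t^{-1}(\iota_{v_i}\omega+gv_i)\bigr),\qquad
e_p=\tfrac{\sqrt{-1}}{\sqrt2}\bigl(tv_p+t^{-1}(\iota_{v_p}\omega-gv_p)\bigr).
\]
These vectors lie in $\cR$. The functions $c_{ABC}$ and $d_i$ are $t$ times their values at $t=1$, and we take $d_p=0$. So $G_\pm$, $X$ and $\Phi$ are elements of $\cR$. They satisfy the identities of Theorem~\ref{main} with parameter $ta$, because these are identities between Laurent polynomials which hold for all $t>0$.

Let $\Bbbk=\mathbb Q[ta]\subset\C[t]$, and let $W'\subset\cR$ be the vertex algebra over $\Bbbk$ generated by $G_+,X,\Phi$ and their superpartners. The structure constants lie in $\Bbbk$. So each $W'_\Delta$ is a finitely generated torsion-free $\Bbbk$-module, hence free, and $W'_0=\Bbbk$. Also $(G_-)_{(0)}W'=0$.

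\emph{The limit.} Fix $y$, and write $\cH=\cH_+\otimes\cH_-$, where $\cH_+$ is generated by the images of $e_i,De_i$, and $\cH_-$ by those of $e_p,De_p$. The images of $G_+$ and $G_-$ are the standard supercurrents $(De_i)e_i$ and $(De_p)e_p$ of the two factors. The square of the zero mode of the second is $1\otimes\partial$. So $\mathrm{ev}_y$ maps the kernel of $(G_-)_{(0)}$ into $\cH_+$. It maps $L$ to the standard conformal vector of $\cH_+$.

Let $\theta$ be the antilinear automorphism of $\cR$ obtained by composing complex conjugation, the parity automorphism, and $t\mapsto-t$. It fixes $e_i$, $X$ and $\Phi$, and it anticommutes with $D$. Since $a$ is real, \eqref{recover} gives $\theta G_+=-G_+$. So $\theta$ preserves $W'$. On $\cH_+$ it induces the antilinear automorphism $e_i\mapsto e_i$, $De_i\mapsto-De_i$. Up to the parity automorphism, this is the involution of the standard unitary structure on free bosons and fermions (see \cite{AL}). Thus for a quasi-primary vector $v\in\cH_+$ of weight $\Delta$,
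\begin{equation}\label{norm}
(\theta v)_{(2\Delta-1)}v=\pm\|v\|^2.
\end{equation}

\emph{Ideals.} Suppose that $I\subset W'$ is a nonzero graded ideal with $I_0=0$. Take $0\ne N\in I$ of minimal weight $\Delta$. Then
\[
L_{(2)}N=0,\qquad (\theta N)_{(2\Delta-1)}N=0,\qquad (G_-)_{(0)}N=0.
\]
Write $N=t^jN'$ with $N'\in\cR\setminus t\cR$. The same three equations hold for $N'$. Choose $y$ with $v=\mathrm{ev}_yN'\ne0$. Then $v$ is a quasi-primary vector of $\cH_+$, and it has norm zero by \eqref{norm}. This is a contradiction.

It follows that the $\Bbbk$-linear maps $W'_\Delta\to W'_0=\Bbbk$ given by products of modes have no common kernel. So some maximal minor of their matrix is a nonzero element of $\Bbbk$. By the assumption on $a$, the specialization $\Bbbk\to\C$, $t\mapsto1$, is injective. Hence these maps still have no common kernel on $W'_\Delta\otimes_\Bbbk\C$, and $W'\otimes_\Bbbk\C$ is simple. This algebra maps onto $W$, so $W$ is simple.

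For $V_-$, apply the same argument to $(g,-\omega)$ and specialize at $t=\sqrt{-1}$. At this value the $e_i$ become the $\sK$-frame of the original $V_-$.
\end{proof}

\section{Computations}\label{sec:comp}

\subsection{Null vectors}\label{comp:null}

We finish the proof of Lemma~\ref{fock}. In a unitary module, a descendant of positive level which is killed by all the positive modes is orthogonal to itself, and so vanishes. It is therefore enough to check that the two sides of each identity have the same images under $X_1$ and $X_2$, or under $\Phi_{1/2}$ and $\Phi_{3/2}$ when $\Phi$ occurs.

For $n=8$ we have $[X_l,X_m]=8(l-m)X_{l+m}+\frac83(l^3-l)\delta_{l,-m}$ and $X_0P=\frac12P$. Both $X_{-1}^2P$ and $6X_{-2}P$ are sent to $144X_{-1}P$ by $X_1$, and to $192P$ by $X_2$.

For $n=7$ we have $X_0P=-\frac12P$ and
\begin{gather*}
[X_l,X_m]=-5(l-m)X_{l+m}+\tfrac{35}{24}(l^3-l)\delta_{l,-m},\qquad [X_m,\Phi_r]=(5r-\tfrac52m)\Phi_{m+r},\\
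\Phi_r\Phi_s+\Phi_s\Phi_r=6X_{r+s}-\tfrac72(r^2-\tfrac14)\delta_{r,-s}.
\end{gather*}
Both $X_{-1}^2P$ and $-4X_{-2}P$ are sent to $60X_{-1}P$ by $X_1$, and to $-75P$ by $X_2$. For the other identities we compute:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
v&\Phi_{1/2}v&\Phi_{3/2}v\\ \hline
X_{-1}\Phi_{-1/2}P&-18X_{-1}P&30P\\
\Phi_{-3/2}P&6X_{-1}P&-10P\\ \hline
\Phi_{-3/2}\Phi_{-1/2}P&6X_{-1}\Phi_{-1/2}P+3\Phi_{-3/2}P&-25\Phi_{-1/2}P\\
X_{-2}P&-\frac{15}2\Phi_{-3/2}P&-\frac{25}2\Phi_{-1/2}P\\ \hline
\Phi\,\partial\Phi&-6\,\Phi X-30\partial^2\Phi&-82\partial\Phi\\
XX&-15\,\Phi X+\frac{75}8\partial^2\Phi&\frac{125}4\partial\Phi\\
\partial^2X&-\frac{25}2\partial^2\Phi&-35\partial\Phi
\end{array}
\]
The first block gives $X_{-1}\Phi_{-1/2}P=-3\Phi_{-3/2}P$. With this, the second block gives $\Phi_{-3/2}\Phi_{-1/2}P=2X_{-2}P$. The third block gives \eqref{rel0}.

\subsection{\texorpdfstring{$D_-G_+$}{D-G+}}\label{comp:ric}

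The $m$-th mode of $D_-G_+$ is the anticommutator of $D_-$ and $(G_+)_{(m)}$. For $m=0$ it vanishes by \eqref{anti}. For $m\ge2$ it kills $e_i$ for reasons of weight. Since $(G_+)_{(1)}e_i=d_i$, we get
\[
\lb{D_-G_+}{e_i}=\lambda\bigl(D_-d_i+(G_+)_{(1)}D_-e_i\bigr).
\]
The vector $D_-e_i$ is the $\sigma$-odd part of $De_i=J_i-\frac12c_{iBC}e_Be_C$, so
\begin{equation}\label{Dminus}
D_-e_i=c_{pij}e_pe_j=e_p\,[e_p,e_i]_+.
\end{equation}
Hence $(G_+)_{(1)}D_-e_i$ is the projection of $(G_E)_{(1)}D_-e_i$ to $V_-$. For sections $u,v$ of $E$, Proposition~\ref{total} and the Wick formula give
\[
(G_E)_{(1)}(uv)=(\dv u)v-(\dv v)u+[u,v].
\]
Taking $u=e_p$ and $v=[e_p,e_i]_+$, we find
\[
\lb{D_-G_+}{e_i}=\lambda\bigl(\pi(e_q)d_i-\dv[e_q,e_i]_++c_{pij}c_{pjq}\bigr)e_q=-\lambda\Ric^+(e_i,e_q)\,e_q.
\]
This equals $\lb{\partial\rho^+}{e_i}$. The difference $D_-G_+-\partial\rho^+$ is $\sigma$-odd, so it vanishes by Lemma~\ref{sigma}. Exchanging $V_+$ and $V_-$ gives $D_+G_-=\partial\rho^-$.

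\subsection{\texorpdfstring{$(G_+)_{(2)}G_+$}{G+(2)G+}}\label{comp:scal}

Since $D_+e_i=J_i-\frac12c_{ijk}e_je_k-\frac12c_{ipq}e_pe_q$, we can write \eqref{Gplus} as
\[
G_+=e_i\,D_+e_i+2\hat c-\partial(d_ie_i),\qquad \hat c=\tfrac16c_{ijk}e_ie_je_k.
\]
We apply $(G_+)_{(2)}$ to the three terms in turn. By \eqref{comm},
\[
(G_+)_{(2)}(e_i\,D_+e_i)=(D_+e_i)_{(1)}D_+e_i+2(d_i)_{(0)}D_+e_i.
\]
We have $(De_i)_{(1)}De_i=n$ by \eqref{cdr}, and $(D_-e_i)_{(1)}D_-e_i=-c_{pij}c_{pij}$ by \eqref{Dminus}. The mixed products are $\sigma$-odd functions, hence zero. So the first term contributes $n+c_{pij}c_{pij}-2\pi(e_i)d_i$.

By skew-symmetry, the second term contributes $2\hat c_{(2)}G_+=-2\hat c_{(2)}\hat c=\frac13c_{ijk}c_{ijk}$. The third contributes $-2\dv(d_ie_i)=-2d_id_i-2\pi(e_i)d_i$. By \eqref{Scal} the sum is $n-2\cS^+$. This completes the proof of Proposition~\ref{curvature}.

\end{document}
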